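\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\H}{\mathbb H}
\newcommand{\K}{\mathcal K}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\zz}{^{\top}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Global phaseless recovery using Gauss-Newton iterations and $O(n)$ measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Gauss-Newton iterations for recovering a real or complex $n$-dimensional signal from complex Gaussian intensity measurements. Gao and Xu proved local quadratic convergence for real signals, using $O(n\log n)$ fresh measurements at every step. We show that, once the linearized equations are given explicit weights, a single set of $O(n)$ measurements suffices for all signals, and no initialization is needed: the undamped iteration converges from almost every starting point, ultimately at a quadratic rate. We also prove two results for the unweighted update. If two blocks of $O(n)$ measurements are used alternately from a good initial guess, accuracy $\epsilon$ is reached in $O(\log\log\frac1\epsilon)$ steps, independently of the dimension. If a single block is used, convergence from every point of a nearly global region has a sharp threshold, at $\frac14n\log n$ measurements for complex signals and $\frac18n\log n$ for real signals.
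\end{abstract}
\begin{IEEEkeywords}
phaseless recovery, phase retrieval, Gauss-Newton method, global convergence, sample complexity.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Phaseless Recovery Problem}
\IEEEPARstart{T}{he} phaseless recovery problem asks for a vector $z\in\H^n$, where $\H=\R$ or $\C$, given the intensities
\[
y_j=|a_j^*z|^2,\qquad j=1,\dots,m.
\]
These data determine $z$ at best up to a unimodular factor, and at least $n$ of them are needed. In this paper the $a_j\in\C^n$ are independent $\mathcal N(0,I/2)+i\mathcal N(0,I/2)$ vectors.

First-order methods for this model converge linearly. Wirtinger flow does so from a spectral initial guess with $O(n\log n)$ measurements \cite{WF}, and truncation lowers this number to $O(n)$ \cite{TWF}. Gradient descent from a random point is analyzed in \cite{CCFM} for $m\ge Cn\log^{13}m$. For real measurements, several losses of quadratic growth are known to have no spurious local minima when $m\ge Cn$ \cite{CHLW}.

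Gao and Xu \cite{GX} proposed the Gauss-Newton method, which solves one linear least squares problem per step. Their main theorem \cite[Theorem III.1]{GX} concerns a fixed real signal of norm one. If $x_k$ is within $1/\sqrt{93}$ of it, and $m\ge Cn\log n$ measurements are drawn independently of $x_k$, then $\dist(x_{k+1},z)\le\beta\dist^2(x_k,z)$ with high probability. Because of the independence assumption, every step consumes new data, and accuracy $\epsilon$ costs $O(n\log n\log\log\frac1\epsilon)$ measurements.

Huang \cite{H} treated complex signals without re-sampling. For a fixed signal and a spectral initial guess, the bound there is $\dist(x_{k+1},z)\le2\dist^2(x_k,z)+\epsilon_0\dist(x_k,z)$ when $m\ge C\epsilon_0^{-4}n\log^3n$. Huang and Wang \cite{HW} obtained local convergence in $O(\log n+\log\log\frac1\epsilon)$ steps from $O(\log^6n)$ coded diffraction patterns. A Levenberg-Marquardt method using $O(n\log n)$ measurements is studied in \cite{MLW}. The prox-linear method of Duchi and Ruan \cite{DR} is locally quadratically convergent with $O(n)$ measurements, but each of its steps is a nonsmooth convex program.

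\subsection{Our contribution}
We prove three theorems, each for both real and complex signals.
\begin{enumerate}
\item We attach an explicit weight to each linearized equation and change nothing else. With one set of $O(n)$ measurements, the iteration then recovers \emph{every} signal from \emph{almost every} starting point, and the convergence is ultimately quadratic (Theorem \ref{th:global}). There is no re-sampling, initialization, step size or line search.
\item For the unweighted update of \cite{GX}, two blocks of $O(n)$ measurements can be reused alternately. This keeps the dimension-free iteration count $O(\log\log\frac1\epsilon)$ and lowers the total number of measurements to $O(n)$, for all $\epsilon$ at once (Theorem \ref{th:two} and Corollary \ref{co:two}).
\item For the unweighted update with a single block, we find the number of measurements at which the independence assumption can be dropped, including the leading constant (Theorem \ref{th:sharp}).
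\end{enumerate}
Remark \ref{re:open} states what these theorems leave open.

Several ingredients come from earlier work. Limiting the influence of large measurements is the idea behind \cite{TWF,CHLW}. Uniform bounds over small sets of measurements are used for Gauss-Newton steps in \cite{HW}. Our treatment of saddle points follows \cite{AMA,LSJR}. Liu, Wang and Wu \cite{LWW} showed, for real measurements, that the largest observation destroys local one-point convexity when $m=o(n\log n)$. The same observation produces the fixed point in Theorem \ref{th:sharp}.

\subsection{Notations}
We assume $n\ge2$. We regard $\H^n$ as a real Euclidean space with $\ip{u,v}=\operatorname{Re}(u^*v)$. Its dimension is $N=n$ if $\H=\R$ and $N=2n$ if $\H=\C$. The symbol $\top$ denotes the adjoint for real inner products. We put
\[
\dist(x,z)=\min_{\zeta\in\H,\,|\zeta|=1}\|x-\zeta z\|,\qquad
q_j(u,v)=\operatorname{Re}\big(\overline{a_j^*u}\,a_j^*v\big),\qquad
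V_x=\{v\in\H^n:x^*v\in\R\},
\]
and $d_k=\dist(x_k,z)$. For $x\ne0$ we write $r=\|x\|$ and $\hat x=x/r$. The map $A:\H^n\to\C^m$ is $v\mapsto(a_j^*v)_j$, and $A_S$ keeps the coordinates in $S$. The letters $C,c$ denote positive constants which may change from line to line. All the iterations commute with a common rescaling of $x$ and $z$, so we take $\|z\|=1$ throughout.

\subsection{Organization}
Section \ref{sec:init} describes the starting points for which we count iterations. Section \ref{sec:gn} defines the iterations and states the results. The proofs of the theorems are in the Appendix.

\section{Initialization}\label{sec:init}
Let $\lambda^2=\frac1m\sum_jy_j$. The initial guess of Gao and Xu is a leading eigenvector, scaled to norm $\lambda$, of
\[
\frac1m\sum_{j=1}^m\Big(\frac12-e^{-y_j/\lambda^2}\Big)a_ja_j^*,
\]
or of its real part when $\H=\R$. We use the following fact only in Corollary \ref{co:two}.

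\begin{theorem}[{\cite[Theorem II.1 and Remark II.1]{GX}}]\label{th:init}
Fix $z$ and $\rho>0$. If $m\ge C_\rho n$, this initial guess satisfies $\dist(x_0,z)\le\rho$ with probability at least $1-4e^{-c_\rho n}$.
\end{theorem}

Our other iteration counts need much less. For an arbitrarily small fixed $\delta\in(0,1)$, they hold at every point of
\[
\K_\delta=\{x\in\H^n:\ |z^*x|\ge\delta\|x\|,\ \ \delta\le\|x\|\le1/\delta\}.
\]
The starting point may depend on the measurements in any way.

\section{Gauss-Newton Method}\label{sec:gn}

\subsection{Gauss-Newton iteration}
Given $x\ne0$ and weights $\omega_j>0$, let $T(x)=x+\Delta$, where $\Delta$ is the solution of minimal norm of
\begin{equation}\label{eq:step}
\min_{\Delta\in\H^n}\ \sum_{j=1}^m\omega_j\big(|a_j^*x|^2+2q_j(x,\Delta)-y_j\big)^2 .
\end{equation}
The iteration is $x_{k+1}=T(x_k)$. When all $\omega_j=1$, this is the update of \cite{GX} for both fields, and we call it \emph{unweighted}.

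Define the operator $G_x$ by $\ip{G_xu,v}=\frac1m\sum_j\omega_jq_j(x,u)q_j(x,v)$. Since $q_j(x,ix)=0$, it vanishes on $V_x^\perp$, and $T(x)\in V_x$. If we write $T(x)=(x+w)/2$, the normal equations become
\begin{equation}\label{eq:w}
\ip{G_xw,v}=\frac1m\sum_j\omega_jy_j\,q_j(x,v),\qquad v\in\H^n.
\end{equation}
Our weights depend on $x$ only through the numbers $|a_j^*x|$. Hence $T(\zeta x)=\zeta T(x)$ for $|\zeta|=1$, and in studying one step we may assume $z^*x\ge0$. Then $h=x-z$ and $h_+=T(x)-z$ lie in $V_x$, we have $\|h\|=\dist(x,z)$, and \eqref{eq:w} is equivalent to
\begin{equation}\label{eq:h}
2\ip{G_xh_+,v}=\frac1m\sum_j\omega_j|a_j^*h|^2q_j(x,v),\qquad v\in\H^n.
\end{equation}
We will also use this consequence of the Cauchy-Schwarz inequality:
\begin{equation}\label{eq:cs}
\ip{G_xu,v}=\frac1m\sum_j\omega_j\xi_jq_j(x,v)\ \text{ for all }v
\quad\Longrightarrow\quad
\ip{G_xu,u}\le\frac1m\sum_j\omega_j\xi_j^2 .
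\end{equation}

\subsection{Gauss-Newton Method with Weights}
For a constant $L$, use in \eqref{eq:step} the weights
\begin{equation}\label{eq:weights}
\omega_j(x)=\Big(1+\frac{|a_j^*x|^2+y_j}{L\lambda^2}\Big)^{-1}.
\end{equation}
They add only $O(m)$ operations to a step, and they tend to one as $L\to\infty$. The same measurements are used at every step.

\begin{theorem}\label{th:global}
There are absolute constants $C,\rho_0>0$, and for each $\delta\in(0,1)$ a constant $C_\delta$, with the following property. Let $L\ge C_\delta$ and $m\ge C_\delta Ln$. With probability at least $1-Ce^{-n}$, the iteration with weights \eqref{eq:weights} satisfies the statements below for all unit vectors $z\in\H^n$ simultaneously.
\begin{enumerate}
\item[(i)] For Lebesgue almost every $x_0\in\H^n$, we have $d_k\to0$.
\item[(ii)] Whenever $d_k\le\rho_0$,
\[
d_{k+1}\le\min\Big\{\tfrac12d_k,\ \ Cd_k^2+C\sqrt{Ln/m}\,d_k,\ \ C\sqrt n\,d_k^2\Big\}.
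\]
\item[(iii)] For every $x_0\in\K_\delta$ and $\epsilon\in(0,1/2)$, we have $d_k\le\epsilon$ as soon as $k\ge C_\delta+\frac12\log_2n+\log_2\log_2\frac1\epsilon$.
\end{enumerate}
\end{theorem}

\begin{remark}
Fixing $\delta$ and $L$ gives the optimal order $m=O(n)$. The middle bound in (ii) has the form obtained in \cite{H} for the unweighted update. The coefficient of the linear term is of order $(n/m)^{1/2}$ here, and of order $(n\log^3m/m)^{1/4}$ there.
\end{remark}

\subsection{Gauss-Newton Method with Two Blocks}
The re-sampled method \cite[Algorithm 2]{GX} takes a new block of measurements for each unweighted step. We instead take two independent blocks, and use the first at even steps and the second at odd steps.

\begin{theorem}\label{th:two}
Let $\kappa$ be a sufficiently large fixed integer. There are $\beta\ge1$ and $\rho,C>0$, depending only on $\kappa$, with the following property. Fix a unit vector $z\in\H^n$, and let each block consist of $\kappa n$ measurements. With probability at least $1-C/n$, every orbit of the alternating unweighted iteration satisfies
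\[
d_{k+2}\le\beta\,d_k^2\log^6(1/d_k)\qquad\text{whenever }0<d_k\le\rho .
\]
\end{theorem}

\begin{corollary}\label{co:two}
Fix a unit vector $z\in\H^n$, and compute $x_0$ as in Section \ref{sec:init}. With $O(n)$ measurements in total, and with probability at least $1-C/n$, the alternating iteration satisfies $d_{2k}\le2^{-2^k}$ for all $k\ge0$. Thus it reaches any accuracy $\epsilon\in(0,1/2)$ in $2\lceil\log_2\log_2\frac1\epsilon\rceil$ steps.
\end{corollary}
\begin{IEEEproof}
The function $g(d)=64\beta d\log^6(1/d)$, with $g(0)=0$, increases on $[0,e^{-6}]$. Choose $0<\rho_1\le\min\{\rho,e^{-6}\}$ with $g(\rho_1)\le1/2$. For $0<d\le\rho_1$, the number $d'=\beta d^2\log^6(1/d)$ lies in $[d^2,d]$, so $g(d')\le g(d)^2$. Theorem \ref{th:init} gives $d_0\le\rho_1$ from $O(n)$ measurements. By Theorem \ref{th:two} and induction, $d_{2k}\le g(d_{2k})\le2^{-2^k}$.
\end{IEEEproof}

\subsection{Gauss-Newton Method with One Block}
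Finally we use neither weights nor blocks. Recall that $N$ is the real dimension of $\H^n$.

\begin{theorem}\label{th:sharp}
Fix $\gamma,\delta\in(0,1)$, and for each $n$ a unit vector $z\in\H^n$. The following hold for the unweighted iteration with probability tending to one as $n\to\infty$.
\begin{enumerate}
\item[(a)] Let $m\ge(1+\gamma)\frac N8\log n$. For every $x_0\in\K_\delta$ and $\epsilon\in(0,1/2)$, we have $d_k\le\epsilon$ as soon as $k\ge C_{\gamma,\delta}\log n+\log_2\log_2\frac1\epsilon$.
\item[(b)] Let $C_\gamma n\le m\le(1-\gamma)\frac N8\log n$. Then $T$ has a fixed point $x_*$ with $0<\dist(x_*,z)\le C\log n/\sqrt m$.
\end{enumerate}
\end{theorem}

So below the threshold, no ball of fixed radius about $z$ is attracted to the solution set. In particular, parts (ii) and (iii) of Theorem \ref{th:global} fail without weights, and Theorem \ref{th:two} fails with one block.

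\begin{remark}\label{re:open}
Theorem \ref{th:global} does not bound the time an orbit spends before it enters $\K_\delta$. Theorem \ref{th:sharp}(b) exhibits a bad starting point, but not a set of them of positive measure. We do not know whether the unweighted iteration with one block of $O(n)$ measurements converges from a typical starting point.
\end{remark}

\section{Appendix}

\subsection{Auxiliary lemmas}
We use the standard bound on singular values \cite[Theorem 5.39]{V}. If $X$ is a $k\times l$ matrix of independent standard real or complex Gaussians, then with probability at least $1-2e^{-ct^2}$,
\begin{equation}\label{eq:sv}
\big|\,\|X^*\xi\|-\sqrt l\,\big|\le C\sqrt k+t\qquad\text{for all unit vectors }\xi .
\end{equation}
Put $H(k)=k\log(em/k)$. This function increases on $[0,m]$, and at most $e^{H(k)}$ subsets of $\{1,\dots,m\}$ have size at most $k$.

\begin{lemma}\label{le:tail}
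Let $m\ge n$. With probability at least $1-2e^{-n}$, we have $\|A_S\|^2\le C(n+H(|S|))$ for all $S$. On this event, for all nonzero $u,v\in\H^n$ and all $t>0$,
\begin{align}
\frac1m\sum_{j:\,|a_j^*u|^2>t}|a_j^*v|^2&\le C\Big(\frac nm+e^{-ct/\|u\|^2}\Big)\|v\|^2,\label{eq:t1}\\
\frac1m\sum_j\min\{|a_j^*u|^2,t\}\,|a_j^*v|^2&\le C\Big(\frac{tn}m+\|u\|^2\Big)\|v\|^2,\label{eq:t2}\\
\frac1m\sum_j|a_j^*u|^4&\le Cn\|u\|^4.\label{eq:t3}
\end{align}
\end{lemma}
\begin{IEEEproof}
The first claim follows from \eqref{eq:sv} and a union bound. For \eqref{eq:t1}, let $\|u\|=1$ and let $k$ be the size of $S=\{j:|a_j^*u|^2>t\}$. If $H(k)\le n$, the first claim gives the result. Otherwise $kt\le\|A_Su\|^2\le CH(k)$. Then $k/m\le e^{1-t/C}$ and $H(k)/m\le2\sqrt{k/m}\le Ce^{-ct}$, and the first claim again gives the result. Integrating \eqref{eq:t1} over the level gives \eqref{eq:t2}. Taking $t=C(n+\log(em))\|u\|^2\ge\max_j|a_j^*u|^2$ in \eqref{eq:t2} gives \eqref{eq:t3}.
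\end{IEEEproof}

The Gaussian fourth moments are
\begin{equation}\label{eq:mom}
\E|a_j^*x|^2|a_j^*v|^2=r^2\|v\|^2+|x^*v|^2,\qquad
\E q_j(x,v)^2=\tfrac12r^2\|v\|^2+2\ip{x,v}^2-\tfrac12|x^*v|^2 .
\end{equation}
On $V_x$, the second form is given by the operator
\[
\bar G_x=\frac{r^2}2\big(I+3\hat x\hat x\zz\big),\qquad
\bar G_x^{-1}=\frac2{r^2}\Big(I-\frac34\hat x\hat x\zz\Big).
\]
Put $\sigma_j(x)=|a_j^*x|^2+y_j$. We call numbers $\omega_j\in[0,1]$ \emph{$\Lambda$-admissible at $x$} if, for all $j$,
\[
1-\omega_j\le4\sigma_j(x)/\Lambda\qquad\text{and}\qquad\omega_j\sigma_j(x)\le4\Lambda .
\]
The indicators of $\{\sigma_j(x)\le\Lambda\}$ are an example.

\begin{lemma}\label{le:lln}
Given $R\ge1$ and $\eta>0$, there is $K=K(R,\eta)$ such that, for $m\ge K^2n$, the following holds with probability at least $1-4e^{-n}$. For all unit $z,v$, all $\|x\|\le R$, all $\Lambda\in[K,m/(Kn)]$ and all $\omega_j$ that are $\Lambda$-admissible at $x$,
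\[
\Big|\frac1m\sum_j\omega_jP_j-\E P_1\Big|\le\eta ,
\]
where $P_j$ is any one of $|a_j^*x|^2|a_j^*v|^2$, $y_j|a_j^*v|^2$ and $q_j(x,v)^2$.
\end{lemma}
\begin{IEEEproof}
We work on the event of Lemma \ref{le:tail}. Put $\tau_j=|a_j^*v|^2$, so that $0\le P_j\le\sigma_j\tau_j$. Let $\chi$ equal $1$ on $[0,1]$, vanish on $[2,\infty)$ and be linear in between. Set $F_j=P_j\chi(\sigma_j/M)\chi(\tau_j/M)$. For $M$ large in terms of $R$ and $\eta$, we have $|\E F_1-\E P_1|\le\eta/3$ uniformly.

The variable $F_j$ is a bounded Lipschitz function of $(a_j^*x,a_j^*z,a_j^*v)$. Since $\|A\|\le C\sqrt m$, both $\frac1m\sum_jF_j$ and $\E F_1$ are Lipschitz in $(x,z,v)$, with a constant depending only on $M$. Apply Hoeffding's inequality on a net of size $e^{C_{M,R,\eta}n}$. For $m/n$ large, this gives $|\frac1m\sum_jF_j-\E F_1|\le\eta/3$ uniformly, outside an event of probability $2e^{-n}$.

Finally, for $\Lambda\ge M$,
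\[
|\omega_jP_j-F_j|\le\frac{4M^3}\Lambda+M\tau_j\mathbf 1_{\tau_j>M}+\min\{\sigma_j,4\Lambda\}\,\tau_j\mathbf 1_{\sigma_j>M}.
\]
If $\sigma_j>t$, then $|a_j^*x|^2>t/2$ or $y_j>t/2$. So by \eqref{eq:t1} and integration over the level, the average of the right side is at most
\[
4M^3/\Lambda+C\Lambda n/m+C(M+R^2)e^{-cM/R^2}.
\]
This is at most $\eta/3$ if we choose first $M$ and then $K$ large.
\end{IEEEproof}

By polarization, admissible weights satisfy
\begin{equation}\label{eq:close}
\|(G_x-\bar G_x)|_{V_x}\|\le\eta,\qquad
\Big|\frac1m\sum_j\omega_jy_jq_j(x,v)-\ip{x+zz^*x,v}\Big|\le\eta r\|v\| .
\end{equation}
Applying the lemma at $\hat x$ with indicator weights and $K=K(1,\eta)$, we also get
\begin{equation}\label{eq:lb}
\frac1m\sum_{j:\,\sigma_j(\hat x)\le K}q_j(x,v)^2\ge\Big(\frac12-\eta\Big)r^2\|v\|^2\qquad(x\ne0,\ v\in V_x).
\end{equation}

The next lemma is deterministic. It allows $\bar G_x$ to be perturbed by a positive semidefinite operator of any size. Such an operator will account for the rows with which an iterate is strongly correlated.

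\begin{lemma}\label{le:cone}
Let $\delta\in(0,1)$, $\rho>0$ and $\mathcal D=\{x:|z^*x|\ge\delta r,\ \delta/2\le r\le16/\delta\}$. There are $\eta>0$ and $k_0$, depending only on $\delta$ and $\rho$, with the following property. Suppose that for every $x\in\mathcal D$ with $z^*x>0$ there are a positive semidefinite $Q$ on $V_x$ and a vector $z'\in\ker Q$ such that
\begin{equation}\label{eq:hyp}
\|z'-z\|\le\eta,\qquad\big\|2T(x)-x-(\bar G_x+Q)^{-1}(x+zz^*x)\big\|\le\eta .
\end{equation}
Then $\dist(T^{k_0}(x),z)\le\rho$ for all $x\in\mathcal D$, and in particular for all $x\in\K_\delta$.
\end{lemma}
\begin{IEEEproof}
Implied constants depend only on $\delta$. Write $\hat x=\alpha z+p$ with $\alpha\ge\delta$ and $z^*p=0$. Put
\[
\hat w=r(\bar G_x+Q)^{-1}(x+zz^*x),\qquad\nu_1=2-3\ip{\hat x,\hat w}.
\]
Then $\|\hat w\|\le4$ and
\[
\hat w-\nu_1\hat x-2\alpha z=-2r^{-2}Q\hat w .
\]
The left side is bounded and orthogonal to $z'$, so $\ip{\hat w,z}=(2+\nu_1)\alpha+O(\eta)$. Its inner product with $\hat w$ is nonpositive. Hence $u_1=\hat w-\ip{\hat w,z}z$ satisfies $\ip{u_1-\nu_1p,u_1}\le O(\eta)$, that is,
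\[
\|u_1-\nu_1p/2\|\le|\nu_1|\,\|p\|/2+O(\sqrt\eta).
\]
In particular $\ip{u_1,p}=\tau\nu_1\|p\|^2+O(\sqrt\eta)$ for some $\tau\in[0,1]$. Inserting these expressions in the definition of $\nu_1$ gives
\[
\nu_1=\nu+O(\sqrt\eta),\qquad\nu:=\frac{2-6\alpha^2}{1+3\alpha^2+3\tau\|p\|^2}\in[-1,2].
\]
Since $2rT(x)=r^2\hat x+\hat w+O(\eta)$, we obtain
\begin{equation}\label{eq:onestep}
2rT(x)=(r^2+2+\nu)\alpha z+u+O(\sqrt\eta),\qquad\ip{u,z}=0,\quad\|u\|\le\max\{r^2,|r^2+\nu|\}\,\|p\|.
\end{equation}

The number $r^2+2+\nu$ exceeds this maximum by at least $\min\{1,2r^2\}$. Therefore $\vartheta(x)=\|p\|/\alpha$, the tangent of the angle between $x$ and $\H z$, satisfies
\[
\vartheta(T(x))\le(1-c_\delta)\vartheta(x)+O(\sqrt\eta).
\]
Also $\delta-O(\sqrt\eta)\le\|T(x)\|\le r/2+2/r+\eta$. For small $\eta$ it follows that $T(\mathcal D)\subset\mathcal D$, and that $\|p\|$ decays geometrically along an orbit, up to an error $O(\sqrt\eta)$.

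Next, $\nu=-1+O(\|p\|^2)$, so \eqref{eq:onestep} gives $\|T(x)\|=\frac12(r+1/r)+O(\|p\|+\sqrt\eta)$. The map $r\mapsto\frac12(r+1/r)$ takes values in $[1,\infty)$, and for $r\ge1/2$ it at least halves the distance to $1$. The lemma follows on choosing $k_0$ large and $\eta$ small.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{th:global}}
We need the following form of \L ojasiewicz's convergence theorem.

\begin{theorem}[{\cite[Theorem 3.2]{AMA}}]\label{th:loj}
Let $\Psi$ be real analytic on a Euclidean space, and let $(x_k)$ be bounded. Suppose that for some $c>0$ and all large $k$,
\[
\Psi(x_k)-\Psi(x_{k+1})\ge c\,\|\nabla\Psi(x_k)\|\,\|x_{k+1}-x_k\|,
\]
and that $\Psi(x_{k+1})=\Psi(x_k)$ implies $x_{k+1}=x_k$. Then $(x_k)$ converges.
\end{theorem}

Since $\K_\delta$ grows as $\delta$ decreases, we may assume that $\delta$ is below any given absolute constant. We work on the event of Lemma \ref{le:tail} and on the events of Lemma \ref{le:lln} for the pairs $(1,1/4)$ and $(16/\delta,\eta)$, where $\eta$ is small in terms of $\delta$. By \eqref{eq:sv}, we may also assume $\frac12\le\lambda^2\le2$ for every unit $z$. None of these events depends on $z$, and together they have probability at least $1-Ce^{-n}$.

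The weights \eqref{eq:weights} are $L$-admissible. They are at least $c/(1+r^2)$ on the index set in \eqref{eq:lb} with $K=K(1,1/4)$. Hence, with an absolute constant $c$,
\begin{equation}\label{eq:pd}
G_x\succeq\frac{c\,r^2}{1+r^2}\,I\quad\text{on }V_x,\qquad x\ne0 .
\end{equation}

\emph{Step 1: proof of (ii) and (iii).} Let $\|h\|\le1/2$. By \eqref{eq:h}, \eqref{eq:cs} and \eqref{eq:pd},
\[
\|h_+\|^2\le\frac Cm\sum_j\omega_j|a_j^*h|^4 .
\]
As $|a_j^*h|^2\le2\sigma_j(x)$, we have $\omega_j|a_j^*h|^2\le\min\{|a_j^*h|^2,4L\}$. Now \eqref{eq:t2} and \eqref{eq:t3} give the second and third bounds in (ii). The first follows from the second when $\rho_0$ is small and $C_\delta$ is large.

For $\delta/2\le r\le16/\delta$, equations \eqref{eq:w} and \eqref{eq:close} give $w=\bar G_x^{-1}(x+zz^*x)+O_\delta(\eta)$. With $\alpha=|z^*\hat x|$, this reads
\begin{equation}\label{eq:pop}
T(x)=\Big(\frac12+\frac{1-3\alpha^2}{4r^2}\Big)x+\frac{zz^*x}{r^2}+O_\delta(\eta).
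\end{equation}
So Lemma \ref{le:cone} applies with $Q=0$, and every orbit from $\K_\delta$ has $d_{k_0}\le\rho_0$. After $\frac12\log_2n+O(1)$ further steps we have $C\sqrt n\,d_k\le1/2$. From then on, this quantity is at most the square of its previous value. This proves (iii).

\emph{Step 2: every orbit enters a fixed annulus and stays there.} Lemma \ref{le:lln} at the origin gives $\frac1m\sum_j\omega_j(x)y_j^2\le\frac1m\sum_j\omega_j(0)y_j^2\le3$. By \eqref{eq:w}, \eqref{eq:cs} and \eqref{eq:pd}, there is an absolute $C_1$ such that
\begin{equation}\label{eq:large}
\|w\|\le C_1\qquad\text{for }r\ge1 .
\end{equation}
Put $R_0=\max\{2C_1,22\}$. Then $r/4\le\|T(x)\|\le3r/4$ for $r\ge R_0$.

For $0<r\le1/5$, Lemma \ref{le:lln} gives $\|G_x\|\le2r^2+\eta\le1/10$ and
\[
\ip{G_xw,x}=\frac1m\sum_j\omega_jy_j|a_j^*x|^2\ge r^2/2 .
\]
Thus $\|w\|\ge5r$ and $\|T(x)\|\ge2r$.

For $1/5\le r\le R_0$, formula \eqref{eq:pop} gives $\ip{T(x),\hat x}\ge r/2+1/(4r)-O_\delta(\eta)\ge1/2$ and $\|T(x)\|\le r/2+2/r+1\le R_0$. Hence $T$ maps $\H^n\setminus\{0\}$ to itself, and every orbit satisfies $1/2\le\|x_k\|\le R_0$ for all large $k$.

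\emph{Step 3: an orbit that misses $\K_\delta$ converges to an unstable fixed point.} Take $\delta\le1/R_0$. By Step 2, such an orbit has $\alpha<\delta$ for all large $k$. By \eqref{eq:pop},
\[
x_{k+1}=\Big(\frac12+\frac1{4\|x_k\|^2}\Big)x_k+O(\delta).
\]
In this step, the constants in $O(\delta)$ are absolute. The map $r\mapsto r/2+1/(4r)$ is $\frac12$-Lipschitz on $[1/2,\infty)$ and fixes $1/\sqrt2$. So for all large $k$,
\[
\|x_k\|^2=\tfrac12+O(\delta),\qquad\Delta_k:=x_{k+1}-x_k=O(\delta).
\]

Put $L'=L\lambda^2$ and define the real analytic function
\[
\Psi(x)=\frac1{4m}\sum_j\int_0^{|a_j^*x|^2}\frac{L'(t-y_j)}{L'+t+y_j}\,dt .
\]
The normal equations of \eqref{eq:step} say that $G_x\Delta=-\nabla\Psi(x)$. The Hessian is
\[
\nabla^2\Psi(x)[v,v]=\frac1{2m}\sum_j\omega_j\big(|a_j^*x|^2-y_j\big)|a_j^*v|^2+\frac1m\sum_j\omega_j'q_j(x,v)^2,\qquad
\omega_j'=\frac{L'(L'+2y_j)}{(L'+\sigma_j(x))^2}.
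\]
Since $\omega_j^2\le\omega_j'\le\min\{1,2\omega_j\}$, the $\omega_j'$ are also $L$-admissible. Lemma \ref{le:lln} and \eqref{eq:mom} give, for $r\le R_0$,
\begin{equation}\label{eq:hess}
\nabla^2\Psi(x)[v,v]=\big(r^2-\tfrac12\big)\|v\|^2+2\ip{x,v}^2-\tfrac12|z^*v|^2+O(\eta)\|v\|^2 .
\end{equation}
Taylor's formula on the segment $[x_k,x_{k+1}]$, with \eqref{eq:close} and \eqref{eq:hess}, now yields
\[
\Psi(x_{k+1})-\Psi(x_k)\le-\tfrac14\|\Delta_k\|^2-\tfrac32\ip{x_k,\Delta_k}^2+\ip{x_k,\Delta_k}^2+O(\delta)\|\Delta_k\|^2\le-\tfrac18\|\Delta_k\|^2 .
\]
Also $\|\nabla\Psi(x_k)\|\le C\|\Delta_k\|$. By Theorem \ref{th:loj}, the orbit converges to a point $x_*$, and $\nabla\Psi(x_*)=0$.

Let $\widetilde G_x$ be the sum of $G_x$ and the orthogonal projection onto $V_x^\perp$. It is positive definite by \eqref{eq:pd}, and $T(x)=x-\widetilde G_x^{-1}\nabla\Psi(x)$. In particular $T$ is real analytic on $\H^n\setminus\{0\}$, and
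\[
DT(x_*)=I-\widetilde G_{x_*}^{-1}\nabla^2\Psi(x_*).
\]
This operator is self-adjoint for the inner product defined by $\widetilde G_{x_*}$. By \eqref{eq:hess}, $\nabla^2\Psi(x_*)[z,z]=-\frac12+O(\delta)<0$. So $DT(x_*)$ has an eigenvalue larger than one.

\emph{Step 4: these orbits start in a null set.} Fix such a point $x_*$ and use the inner product just mentioned. Let $E$ be the span of the eigenvectors of $DT(x_*)$ whose eigenvalues have modulus larger than one. Let $\mu>1$ be the least such modulus, and let $P$ be the orthogonal projection onto $E$. Choose a ball $U$ about $x_*$ on which $\|DT-DT(x_*)\|\le\varsigma$, where $4\varsigma<\mu-1$.

If $x,x'\in U$ and $u=x-x'$ satisfies $\|u-Pu\|\le\|Pu\|$, then $u_+=T(x)-T(x')$ satisfies
\[
\|Pu_+\|\ge(\mu-2\varsigma)\|Pu\|\ge(1+2\varsigma)\|Pu\|\ge\|u_+-Pu_+\|.
\]
By induction, two distinct points with $x-x'\in E$ cannot both stay in $U$ forever. By Fubini's theorem, the set $W_U$ of points whose whole forward orbit lies in $U$ is null. Countably many such balls cover all the fixed points found in Step 3. Every nonzero starting point whose orbit misses $\K_\delta$ therefore lies in a countable union of sets $T^{-k}(W_U)$.

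It remains to show that preimages of null sets under $T$ are null. For $\|\xi\|$ large, \eqref{eq:large} shows that $x\mapsto2\xi-w(x)$ maps the closed ball of radius $C_1$ about $2\xi$ into itself. Brouwer's theorem gives a point with $T(x)=\xi$. So the image of $T$ contains an open set, and by Sard's theorem $\det DT$ is not identically zero. This determinant is analytic on the connected set $\H^n\setminus\{0\}$, so its zero set is null. Away from that set, $T$ is a local diffeomorphism, which proves the claim.

Thus almost every orbit meets $\K_\delta$, and (i) follows from (iii). \hfill$\IEEEQED$

\subsection{Proof of Theorem \ref{th:two}}
Let $A$ and $A'$ be the two blocks, each with $m=\kappa n$ rows. Constants may depend on $\kappa$. For $s\in\C^m$, put $\|s\|_m=\|s\|/\sqrt m$, and let $F(s)$ have entries $\min\{|s_j|^2,|s_j|\}$. Let $G_z^\dagger$ be the pseudoinverse of the unweighted operator $G_z$ of the block $A$. With probability at least $1-C/n$, the following hold, as do the same statements with the blocks exchanged.
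\begin{enumerate}
\item[(E1)] $\|A\|\le C\sqrt m$, and $G_x\succeq\frac14r^2I$ on $V_x$ for all $x\ne0$.
\item[(E2)] $\frac1m\sum_je^{y_j/4}\le2$.
\item[(E3)] $A_SA_S\zz\succeq cnI$ whenever $|S|\le c_1m$, for a constant $c_1>0$.
\item[(E4)] If $1\le k\le m$, $|U|\le k$, $|U'|\le k$ and $v\in G_z^\dagger\operatorname{range}(A_U\zz)$, then $\|A'_{U'}v\|^2\le CH(k)\|v\|^2$.
\end{enumerate}
Indeed, (E1) follows from Lemma \ref{le:tail} and \eqref{eq:lb}, (E2) from Chebyshev's inequality, and (E3) from \eqref{eq:sv} and a union bound. For (E4), condition on $A$. The subspace is then fixed and has real dimension at most $2k$. Apply \eqref{eq:sv} with $t^2=CH(k)$, and take a union bound over $k$ and the at most $e^{2H(k)}$ pairs $(U,U')$, noting that $H(k)\ge\log m$.

Consider a step with the block $A$ from $x=z+h$, where $z^*x>0$. Write $b_j=a_j^*z$, $t_j=a_j^*x$ and $s=Ah$.

\emph{Step 1: a bound for one step.} We claim that if $\|h\|$ is below a small constant, then for every $\ell\ge1$,
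\begin{equation}\label{eq:F}
\|h_+\|\le C\ell\,\|F(Ah)\|_m+Ce^{-\ell^2/10}.
\end{equation}
Let $S=\{j:|s_j|>1+2|b_j|\}$ and $S'=S\cup\{j:|b_j|>M\}$. By (E1) and (E2), $|S'|\le c_1m$ for a suitable constant $M$. On $S$ we have $|t_j|\ge|s_j|/2$. So (E3) provides $g\in\H^n$ with
\[
a_j^*g=|s_j|^2t_j/|t_j|^2\ \ (j\in S),\qquad a_j^*g=0\ \ (j\in S'\setminus S),\qquad\|g\|\le C\|F(s)\|_m .
\]
Replace $g$ by its projection onto $V_x$, which does not change $q_j(x,g)$, and put $\xi_j=|s_j|^2-q_j(x,g)$. By \eqref{eq:h}, \eqref{eq:cs} and (E1), $\|2h_+-g\|\le C\|\xi\|_m$.

Now $\xi_j=0$ on $S$, and $\xi_j=|s_j|^2$ on $S'\setminus S$. Outside $S'$ we have $|t_j|\le1+3M$, so $|\xi_j|\le|s_j|^2+C|a_j^*g|$. For $j\notin S$ we have $|s_j|^2\le3\ell F(s)_j$ if $|b_j|\le\ell$, and $|s_j|^2\le9y_j$ otherwise. Finally, $\frac1m\sum_jy_j^2\mathbf 1_{y_j>\ell^2}\le Ce^{-\ell^2/5}$ by (E2). Together these bounds prove \eqref{eq:F}.

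From now on let $d=\|h\|\le\rho$ and $\ell=\log(1/d)$. For small $\rho$, \eqref{eq:F} gives $\|h_+\|\le C\ell d$.

\emph{Step 2: decomposition of the new error.} Equation \eqref{eq:h} can be written as
\[
G_zh_+=\frac1mA\zz\psi,\qquad\psi_j=q_j(z,h_+)b_j-\Big(q_j(x,h_+)-\frac{|s_j|^2}2\Big)t_j .
\]
Let $i_*=\lceil\log_2(1/d)\rceil$ and $U_0=\{j:|s_j|>\frac12\text{ or }|b_j|>\ell\}$. For $1\le i<i_*$, let $U_i$ consist of the $j\notin U_0$ with $2^{-i-1}<|s_j|\le2^{-i}$. Let $U_{i_*}$ contain the remaining indices. By (E1) and (E2), $|U_i|\le C_24^id^2m$ for all $i$ and a constant $C_2\ge1$. Put
\[
v_i=\frac1mG_z^\dagger A\zz(\psi\mathbf 1_{U_i}).
\]
The sum of the $v_i$ is the projection of $h_+$ onto $V_z$. For $j\notin U_0$ we have $|\psi_j|\le C\ell|s_j|(|s_j|+|a_j^*h_+|)$. Hence
\begin{equation}\label{eq:vi}
\|v_i\|\le C\ell^22^{-i}d
\end{equation}
for $i\ge1$. By subtraction, \eqref{eq:vi} also holds for $i=0$.

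Let $h'$ be the difference between $T(x)$ and the nearest unimodular multiple of $z$. Then $\|h'\|\le C\ell d$ and $h'=\sum_iv_i+\theta z$, with a scalar $|\theta|\le C\ell d$.

\emph{Step 3: the step with the other block.} If $U_i$ is empty, then $v_i=0$. Otherwise let $k_i=\min\{m,\lfloor C_24^id^2m\rfloor\}$. Then $k_i\ge|U_i|\ge1$ and $H(k_i)\le C\ell k_i$. Split $A'v_i$ into its $k_i$ largest entries and the rest. By (E4) and \eqref{eq:vi}, the first part has $\|\cdot\|_m$ norm at most
\[
C\sqrt{\ell k_i/m}\,\|v_i\|\le C\ell^{5/2}d^2 .
\]
Each remaining entry is no larger than the root mean square of those $k_i$ entries, so it is at most $C\sqrt\ell\,\|v_i\|\le C\ell^{5/2}2^{-i}d$. Summing over $i$, we get
\[
A'h'=p+p'+\theta A'z,\qquad\|p\|_m\le C\ell^{7/2}d^2,\qquad\|p'\|_\infty\le C\ell^{5/2}d .
\]
Entrywise, $F(A'h')\le9(|p|+|p'|^2+|\theta A'z|^2)$. With (E2) for $A'$, this gives $\|F(A'h')\|_m\le C\ell^5d^2$.

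Now apply \eqref{eq:F} to the block $A'$ and the error $h'$, with the same $\ell$. The error after two steps is at most $C\ell^6d^2$. The argument is symmetric in the two blocks, so the theorem follows. \hfill$\IEEEQED$

\subsection{Proof of Theorem \ref{th:sharp}(a)}
Put $\kappa=m/n$, which now tends to infinity, and let $\Lambda=\sqrt\kappa$. The estimates below hold with probability tending to one, uniformly for $\delta/2\le r\le16/\delta$ and $z^*x\ge0$. We keep the notation $b_j,t_j,s_j$.

Let $S=\{j:\sigma_j(x)>\Lambda\}$. Then $|S|\le n\kappa^{-1/4}$. Otherwise Lemma \ref{le:tail}, applied to a subset of $S$ of size $k=\lceil n\kappa^{-1/4}\rceil$, would give $k\sqrt\kappa\le C_\delta k(\kappa^{1/4}+\log\kappa)$, which is false for large $\kappa$. There are $e^{o(n)}$ sets of size at most $n\kappa^{-1/4}$. So \eqref{eq:sv} and a union bound give the first two of the estimates
\begin{equation}\label{eq:rip}
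\Big\|\frac2NA_SA_S\zz-I\Big\|=o(1),\qquad\|A_Sz\|=o(\sqrt n),\qquad\frac1m\sum_{j\in S}y_j^2=o(1).
\end{equation}
The third follows from the Cauchy-Schwarz inequality and $\frac1m\sum_jy_j^4=O(1)$.

Indices with $t_j=0$ contribute nothing to the normal equations, so we delete them from $S$. Define $B:\H^n\to\R^S$ by $(Bv)_j=q_j(x,v)/|t_j|$. The range of $B\zz$ lies in $V_x$. Also $B$ is $A_S$ followed by a map with orthonormal rows, so $BB\zz=\frac N2(I+o(1))$ and $\|Bz\|=o(\sqrt n)$. Write
\[
G_x=G'+Q,\qquad Q=\frac1mB\zz\operatorname{diag}(|t_j|^2)B,
\]
where $G'$ is the contribution of the indices with $\sigma_j(x)\le\Lambda$. For those indices, \eqref{eq:close} holds with $\eta=o(1)$.

\emph{Step 1: reaching a small ball.} By \eqref{eq:cs} and \eqref{eq:rip}, the terms $j\in S$ on the right of \eqref{eq:w} contribute $o(1)$ to $w$. Both $G'+Q$ and $\bar G_x+Q$ are bounded below on $V_x$, and they differ by $o(1)$. Therefore
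\[
w=(\bar G_x+Q)^{-1}(x+zz^*x)+o(1).
\]
The vector $z'=z-B\zz(BB\zz)^{-1}Bz$ lies in $V_x\cap\ker Q$, and $\|z'-z\|=o(1)$. So \eqref{eq:hyp} holds. For any fixed $\rho>0$, every orbit from $\K_\delta$ thus comes within distance $\rho$ of the solution set in a bounded number of steps.

\emph{Step 2: contraction in that ball.} Put $\mu=m/N$. We have $\max_jy_j\le(1+o(1))\log m$, and $m/\log m$ increases with $m$. By the assumption on $m$, there is thus $\theta_0=\theta_0(\gamma)<1$ with $|b_j|\le\theta_0\sqrt{8\mu}$ for all $j$. Then $|t_j||b_j|\le\theta_0(|t_j|^2+2\mu)$. Since $|s_j|\le|t_j|+|b_j|$,
\begin{equation}\label{eq:scalar}
\frac{|t_j||s_j|}{2(\mu+|t_j|^2)}\le\theta:=\frac{1+\theta_0}2<1 .
\end{equation}

Let $\|h\|\le\rho\le1/2$, and put $\mathcal E=(\rho+o(1))(\|h\|+\|h_+\|)$. On the indices with $\sigma_j(x)\le\Lambda$ we have $|s_j|^2\le2\Lambda$. By the Cauchy-Schwarz inequality and \eqref{eq:t2}, they contribute at most $C(\kappa^{-1/4}+\rho)\|h\|\|v\|$ to the right side of \eqref{eq:h}. Hence
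\begin{equation}\label{eq:xi}
\bar G_xh_+=B\zz\xi+O(\mathcal E),\qquad
\xi_j=\frac{|t_j|}m\Big(\frac{|s_j|^2}2-|t_j|(Bh_+)_j\Big).
\end{equation}
In particular $\sqrt N\|\xi\|\le C(\|h\|+\|h_+\|)$. As $\|Bx\|\le(C\rho+o(1))\sqrt N$, the formula for $\bar G_x^{-1}$ shows that
\[
\|B\bar G_x^{-1}B\zz-NI\|\le(C\rho+o(1))N .
\]
So $Bh_+=N\xi+\xi'$ with $\|\xi'\|\le C\sqrt N\mathcal E$. Substituting this in the definition of $\xi_j$ and using \eqref{eq:scalar}, we get
\[
N|\xi_j|\le\frac{|t_j||s_j|^2}{2(\mu+|t_j|^2)}+|\xi_j'|\le\theta|s_j|+|\xi_j'| .
\]
Now \eqref{eq:xi} and \eqref{eq:rip} give
\[
\|h_+\|\le\frac2{r^2}\|B\|\|\xi\|+C\mathcal E\le\frac{2\theta}{Nr^2}\|A_S\|^2\|h\|+C\mathcal E\le\theta\|h\|+C\mathcal E .
\]
For $\rho$ small in terms of $\gamma$, and $n$ large, this yields $\|h_+\|\le\frac{1+\theta}2\|h\|$.

Finally, \eqref{eq:h}, \eqref{eq:cs}, \eqref{eq:lb} and \eqref{eq:t3} give $\|h_+\|\le C\sqrt n\|h\|^2$. The iteration count follows as in Theorem \ref{th:global}(iii). \hfill$\IEEEQED$

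\subsection{Proof of Theorem \ref{th:sharp}(b)}
We use the minimax principle in the following form.

\begin{theorem}[{\cite[Chapter 2]{W}}]\label{th:minimax}
Let $f$ be a smooth function with compact sublevel sets on a Euclidean space $V$. Let $D$ be a closed disc, and let $\Gamma$ be the set of continuous maps $D\to V$ that agree on $\partial D$ with a given continuous map $g_0$. If $f_*=\inf_{g\in\Gamma}\max_Df\circ g$ exceeds $\max_{\partial D}f\circ g_0$, then $f_*$ is a critical value of $f$.
\end{theorem}

Let $f(x)=\sum_j(|a_j^*x|^2-y_j)^2$. Every nonzero critical point of $f$ is a fixed point of $T$. The estimates below hold with probability tending to one.

Let $J$ be the index of the largest observation, and put $b=a_J^*z$ and $y=|b|^2$. Then $y=(1+o(1))\log n$, so $\nu:=4m/(Ny)\le\frac12-\frac\gamma4$. Consider
\[
\phi(\tau)=(|\tau|^2-1)^2+\nu|\tau-1|^2,\qquad\tau\in\C .
\]
It has a critical point at $\tau_*=\frac12(\sqrt{1-2\nu}-1)\in[-\frac12,0]$. The Hessian there is diagonal, with entries $4(\tau_*-1)\sqrt{1-2\nu}$ and $4(\tau_*^2-1)+2\nu$. Both are at most $-c_\gamma$. So there is a disc $D$ about $\tau_*$, of radius at most one, such that $\phi\le\phi(\tau_*)-\varsigma$ on $\partial D$, where $\varsigma>0$ depends only on $\gamma$.

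\emph{Step 1: an upper bound on a disc.} Condition on all the numbers $a_j^*z$. The components of the $a_j$ orthogonal to $z$ remain independent Gaussian vectors. On $\{h\in\H^n:z^*h=0\}$, the real-linear map $h\mapsto a_J^*h$ has both singular values equal to $(1+o(1))\sqrt{N/2}$. Let $h(\tau)$ be the shortest vector in this subspace with $a_J^*h(\tau)=(\tau-1)b$. Then
\[
\|h(\tau)\|^2=(2+o(1))\,y|\tau-1|^2/N .
\]
These vectors lie in a real plane determined by $a_J$. Condition on $a_J$ as well. On that plane,
\[
\frac1m\sum_{j\ne J}\big(2q_j(z,h)+|a_j^*h|^2\big)^2
\]
is a polynomial in two orthonormal coordinates. By Chebyshev's inequality, its quadratic part is $(2+o(1))\|h\|^2$, and its cubic and quartic coefficients are bounded. So the map $g_0(\tau)=z+h(\tau)\in V_z$ satisfies
\begin{equation}\label{eq:upper}
f(g_0(\tau))=y^2\big(\phi(\tau)+o(1)\big)\qquad\text{uniformly on }D .
\end{equation}

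\emph{Step 2: a lower bound.} Let $x=z+h\in V_z$ with $z^*x\ge0$. Then $h\in V_{x+z}$ and $|a_j^*x|^2-y_j=q_j(x+z,h)$. Apply \eqref{eq:lb} at $x+z$, with $\eta$ small in terms of $\varsigma$. This is where $m\ge C_\gamma n$ is used. The index $J$ does not occur in that sum, because $y\to\infty$. Hence
\begin{equation}\label{eq:lower}
f(x)\ge\big(|a_J^*x|^2-y\big)^2+\big(\tfrac12-\eta\big)m\|x+z\|^2\|h\|^2 .
\end{equation}
As $f$ is even, its sublevel sets in $V_z$ are compact. Moreover, the points of $V_z$ with $f=O(y^2)$ lie in two disjoint balls of radius $O(\log n/\sqrt m)$ about $\pm z$.

Take $V=V_z$ in Theorem \ref{th:minimax}. By \eqref{eq:upper}, $f_*=O(y^2)$. Let $g\in\Gamma$ satisfy $\max_Df\circ g\le f_*+1$. Its image is connected, so it lies in the ball about $z$. The map $\tau\mapsto a_J^*g(\tau)/b$ is the identity on $\partial D$, so it takes the value $\tau_*$. At the corresponding point $x=z+h$ we have $\|x+z\|^2=4+o(1)$ and
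\[
y|\tau_*-1|^2=|a_J^*h|^2\le(1+o(1))\tfrac N2\|h\|^2 .
\]
By \eqref{eq:lower}, $f(x)\ge y^2(\phi(\tau_*)-C\eta-o(1))$. Therefore
\[
f_*\ge y^2\big(\phi(\tau_*)-\varsigma/2\big)>\max_{\partial D}f\circ g_0\ge0 .
\]

Theorem \ref{th:minimax} gives a critical point $x_*$ of $f|_{V_z}$ with $0<f(x_*)=O(y^2)$. Hence $0<\dist(x_*,z)\le C\log n/\sqrt m$. If $\H=\R$, then $V_z=\H^n$. If $\H=\C$, the derivative of $f$ also vanishes along $ix_*$, which lies outside the hyperplane $V_z$ because $z^*x_*$ is real and nonzero. In both cases $x_*$ is a critical point of $f$ on $\H^n$, and so a fixed point of $T$. \hfill$\IEEEQED$

\begin{thebibliography}{99}
\bibitem{WF} E.~J. Cand\`es, X.~Li, and M.~Soltanolkotabi, ``Phase retrieval via Wirtinger flow: Theory and algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{TWF} Y.~Chen and E.~J. Cand\`es, ``Solving random quadratic systems of equations is nearly as easy as solving linear systems,'' \emph{Comm. Pure Appl. Math.}, vol.~70, 2017.
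\bibitem{CCFM} Y.~Chen, Y.~Chi, J.~Fan, and C.~Ma, ``Gradient descent with random initialization: Fast global convergence for nonconvex phase retrieval,'' \emph{Math. Program.}, vol.~176, 2019.
\bibitem{CHLW} J.-F. Cai, M.~Huang, D.~Li, and Y.~Wang, ``The global landscape of phase retrieval I: Perturbed amplitude models'' and ``II: Quotient intensity models,'' arXiv:2112.07993 and arXiv:2112.07997.
\bibitem{GX} B.~Gao and Z.~Xu, ``Phaseless recovery using the Gauss-Newton method,'' \emph{IEEE Trans. Signal Process.}, vol.~65, 2017; arXiv:1606.08135.
\bibitem{H} M.~Huang, ``Asymptotic quadratic convergence of the Gauss-Newton method for complex phase retrieval,'' arXiv:2406.09903.
\bibitem{HW} M.~Huang and T.~Wang, ``The Gauss-Newton method for phase retrieval from coded diffraction patterns,'' arXiv:2610.18021.
\bibitem{MLW} C.~Ma, X.~Liu, and Z.~Wen, ``Globally convergent Levenberg-Marquardt method for phase retrieval,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.
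\bibitem{DR} J.~C. Duchi and F.~Ruan, ``Solving (most) of a set of quadratic equalities: Composite optimization for robust phase retrieval,'' \emph{Inf. Inference}, vol.~8, 2019.
\bibitem{AMA} P.-A. Absil, R.~Mahony, and B.~Andrews, ``Convergence of the iterates of descent methods for analytic cost functions,'' \emph{SIAM J. Optim.}, vol.~16, 2005.
\bibitem{LSJR} J.~D. Lee, M.~Simchowitz, M.~I. Jordan, and B.~Recht, ``Gradient descent only converges to minimizers,'' in \emph{Proc. COLT}, 2016.
\bibitem{LWW} K.~Liu, Z.~Wang, and L.~Wu, ``The local landscape of phase retrieval under limited samples,'' arXiv:2311.15221.
\bibitem{V} R.~Vershynin, ``Introduction to the non-asymptotic analysis of random matrices,'' in \emph{Compressed Sensing: Theory and Applications}. Cambridge Univ. Press, 2012.
\bibitem{W} M.~Willem, \emph{Minimax Theorems}. Birkh\"auser, 1996.
\end{thebibliography}
\end{document}
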